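# Light scalar four-quark and molecule states from Laplace sum rule with the four-quark condensate at NLO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the $O(\alpha_s)$ coefficient of the dimension-six four-quark condensates in the correlator of any derivative-free current made of four massless quarks. The calculation assumes neither factorization of the correlator nor vacuum saturation. We apply it to the Laplace sum rules (LSR) of the light scalar molecule and four-quark states, using saturation and the inputs of Albuquerque, Narison and Rabetiarivony. For the two currents whose usual leading-order $\langle\bar qq\rangle^2$ term cancels, the new term is 9–10 times the rest of the lowest moment. At a common reference point it lowers their masses by 200 MeV and multiplies their couplings by 5. All six currents studied then satisfy pole dominance, with masses of 1.06–1.17 GeV.

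*Keywords:* QCD spectral sum rules; Radiative corrections; Exotic hadrons; Scalar mesons; Masses and couplings.

## 1. Introduction

QCD sum rules [1] have been used to test the four-quark picture [2] of the light scalar mesons [3,4]. Albuquerque, Narison and Rabetiarivony [5,6] compared the $\bar qq$, molecule and four-quark assignments. They found masses around or above 1 GeV and used pole dominance to reject 500–600 MeV. Their four-quark spectral functions are computed at leading order (LO), and higher perturbative (PT) orders are estimated by factorization.

The PT term is known at next-to-leading order (NLO) [7] and has been used in Refs. [8,9]. Near 1 GeV, however, it is generally much smaller than the $D=6$ four-quark condensate term. The $O(\alpha_s)$ correction to the latter is known for the nucleon [10,11]. To our knowledge, the complete correction has not been obtained for light four-quark currents.

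We derive it in Section 3 and test it in Section 4. Sections 5–8 apply it to the currents of Refs. [5,6]. The use of two-line building blocks in position space follows Ref. [7], and the subtraction with open spinor indices follows Ref. [12]. The background-field methods are those of Refs. [13,14].

## 2. The Laplace sum rule

Let $\psi$ be the two-point function of a current ${\cal O}$. With the conventions of Ref. [6],

$$
{\cal L}^c_n=\int_0^{t_c}dt\,t^ne^{-t\tau}\frac{{\rm Im}\,\psi}{\pi},\qquad M^2=\frac{{\cal L}^c_1}{{\cal L}^c_0},\qquad 2f^2M^8e^{-M^2\tau}={\cal L}^c_0 . \tag{1}
$$

Pole dominance means $R_{P/C}\equiv{\cal L}^c_0/({\cal L}_0^\infty-{\cal L}^c_0)\ge1$.

We shall compute the Euclidean correlator $G(x)=\langle{\cal O}(x){\cal O}^\dagger(0)\rangle$. Put $L=\ln(\mu^2x^2e^{2\gamma_E}/4)$, $\ell=\ln(\mu^2/t)$ and $h_k=\sum_{j\le k}1/j$. A term of $G$ contributes to ${\rm Im}\,\psi/\pi$ according to

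$$
\frac{\{1,\;L\}}{(x^2)^k}\;\to\;\frac{\pi^2t^{k-2}\,\{1,\;\ell+h_{k-1}+h_{k-2}\}}{4^{k-2}(k-1)!\,(k-2)!}. \tag{2}
$$

## 3. The four-quark condensate at NLO

### ◊ Notations and renormalization

We use Feynman gauge, $d=4-2\epsilon$, $a=\alpha_s/4\pi$, $C_F=4/3$ and $n=x/|x|$. A hat denotes contraction with $\gamma_\mu$. The massless scalar propagator is $\Delta$, and the quark propagator is $S=-\hat\partial\Delta=s\,\hat n$, with $s=1/(2\pi^2|x|^3)$ at $d=4$. Antiquarks are written as charge-conjugate quarks.

In four dimensions take $\hat n=\rho_1$, $\gamma_k=\rho_2\sigma_k$ and $\gamma_5=\rho_3$, where $\rho_i$ and $\sigma_k$ are two sets of Pauli matrices. Each field is then a spin doublet with a handedness $\chi=\pm1$. For a pair of fields define

$$
c=T_i\cdot T_j,\qquad \Sigma=\vec\sigma_i\cdot\vec\sigma_j,\qquad \eta=\chi_i\chi_j .
$$

The Dirac structures needed are

$$
\Omega\equiv\tfrac14\gamma_\alpha\gamma_\mu\otimes\gamma_\alpha\gamma_\mu=1-\tfrac12(1+\eta)\Sigma,\qquad N\equiv\hat n\gamma_\mu\otimes\hat n\gamma_\mu=1-\eta\Sigma . \tag{3}
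$$

A local product of $k$ bare fields with open indices is renormalized by

$$
Z=1+a\Big[\frac{kC_F}{2\epsilon}+\sum_{i<j}c\Big(\frac{\Omega_d}{\epsilon}+\omega\Big)\Big],\qquad\omega=\Omega+\tfrac12(1-\eta), \tag{4}
$$

where $\Omega_d$ is the $d$-dimensional matrix. Penguin poles are subtracted minimally. Indices are contracted only afterwards, at $d=4$, so Fierz and chiral identities hold.

On a scalar, vector or tensor bilinear (rank $p=0,1,2$), one has $\Omega_d=(2-p-\epsilon)^2$ and $\omega=2(2-p)$. Equation (4) therefore reduces to $\overline{\rm MS}$ for ordinary currents. We use it for both the currents and the condensates.

### ◊ The result

In the $D=6$ *tree term*, two *hard* propagators join ${\cal O}(x)$ to ${\cal O}^\dagger(0)$. The four remaining *soft* legs form the condensate. Let $j^a_\nu=\sum_q\bar q\gamma_\nu T^aq$. The $O(\alpha_s)$ correction is the sum of three parts.

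**I. Exchange.** Insert in the tree term $-aC_FL$ for each hard line, and $a$ times the following kernel for each pair:

$$
\begin{array}{l|c|c}
&\eta=+1&\eta=-1\\\hline
\text{hard–hard}&-c\,[2L(1-\Sigma)+5+\Sigma]&-c\,(2L+3)\\
\text{hard–soft}&-c\,(1-\Sigma)(L-\frac12)&-c\,(L-\frac32-\frac12\Sigma)\\
\text{soft at }x\text{, soft at }0&c\,(1-\Sigma)(L-\frac12)&c\,(L-\frac32+\frac12\Sigma)
\end{array}\tag{5}
$$

The hard–soft kernel acts at the vertex which carries the soft leg.

**II. Soft gluon.** Keep three hard lines $i$ and replace the fourth line $j$ by $\Pi_j\,x^2\hat x\,K_j/3456$. Here $\Pi_j=-g^2\langle\bar q_j\gamma_\nu T^aq_j\,j^a_\nu\rangle$ and

$$
K_j=3L-2+\frac3{C_F}\sum_ic_{ij}\Sigma_{ij}\big[\eta_{ij}(L-\tfrac13)+1\big]. \tag{6}
$$

**III. Penguins.** Let ${\cal O}^a_\nu$ be the bilinear obtained by replacing a same-flavour pair $q\bar q$ in ${\cal O}$ by $\gamma_\nu T^a$, summed over such pairs. Define $\bar{\cal O}^a_\nu$ from ${\cal O}^\dagger$ in the same way. There are three terms:

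- **(a)** $\frac a3(L+\frac23)$ times that part of the tree term of $\langle({\cal O}^a_\nu j^a_\nu)(x)\,{\cal O}^\dagger(0)\rangle$ in which exactly one field of $j^a_\nu$ is hard.
- **(b)** The term in which one field of ${\cal O}^a_\nu$ is joined to ${\cal O}^\dagger$ by $\frac{2a}9s^2(\gamma_\nu-3n_\nu\hat n)T^a$, all other legs being soft.
- **(c)** $\frac a3s^2(L-\frac56)\langle{\cal O}^a_\nu\bar{\cal O}^a_\nu\rangle$.

Terms (a) and (b) are accompanied by their mirror images $x\leftrightarrow0$.

### ◊ Classification of the diagrams

A diagram has twelve quark ends: four at $x$, four at $0$ and four soft ones. It therefore has six quark lines, and it has one gluon. A line with two soft ends, or with both ends at the same current, must be attached to the gluon.

If no such line is present, the diagram belongs to I. A line with two soft ends gives II, and a line returning to its current gives III. Diagrams containing both are scaleless, as is an exchange between soft legs of the same current. For these diagrams the counterterms of the current and of the condensate cancel. The list is therefore complete.

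### ◊ Exchange diagrams

The Fourier transform of the one-loop propagator is $S\,[1-aC_F(1/\epsilon+L)]$. The soft–soft diagram is

$$
-g^2c\int\!\frac{d^dk}{(2\pi)^d}\,e^{ikx}\,\frac{\hat k\gamma_\mu\otimes\hat k\gamma_\mu}{k^6}=ac\Big[\Big(\frac1\epsilon+L\Big)\Omega_d+\frac N2\Big], \tag{7}
$$

because $k_\alpha k_\beta/k^6$ transforms into $\Gamma(-\epsilon)(x^2)^\epsilon(\delta_{\alpha\beta}+2\epsilon n_\alpha n_\beta)/(64\pi^{d/2})$.

The hard–soft diagram is

$$
-\tfrac12g^2c\int d^dz\,S(z)\gamma_\mu S(x-z)\otimes\Delta(z)\,\hat z\gamma_\mu .
$$

With $b=d-3$, we use

$$
\frac{z_\alpha z_\beta}{(z^2)^{b+2}}=\frac{\partial_\alpha\partial_\beta(z^2)^{-b}}{4b(b+1)}+\frac{\delta_{\alpha\beta}(z^2)^{-b-1}}{2(b+1)},\qquad\Delta*(z^2)^{-k}=\frac{(x^2)^{1-k}}{4(k-1)(d/2-k)}. \tag{8}
$$

The diagram becomes

$$
-\frac{acs}4\Big[\Big(\frac1\epsilon+L\Big)\delta_{\alpha\beta}n_\lambda-\delta_{\alpha\lambda}n_\beta-\delta_{\beta\lambda}n_\alpha+4n_\alpha n_\beta n_\lambda\Big]\gamma_\alpha\gamma_\mu\gamma_\lambda\otimes\gamma_\beta\gamma_\mu . \tag{9}
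$$

After $S(x)$ is factored out, the last three terms in the bracket give $4-2N$, $4\Omega-4N-4$ and $4N$.

Equation (4) removes the poles of (7) and (9). It leaves $c[L\Omega+N/2-\omega]$ and $-c[(L+1)\Omega-N/2-\omega]$, which are the third and second rows of (5).

The hard–hard diagram is $c$ times a colour-independent matrix. The scalar, vector and tensor bilinears span the pair states and do not mix, so their correlators determine this matrix. Their relative $\overline{\rm MS}$ corrections are $aC_F(6L+2)$, $3aC_F$ and $aC_F(6-2L)$ [15]. Removing the two self-energies gives the first row of (5).

### ◊ Soft-gluon diagrams

Put $F_{\mu\nu}=[D_\mu,D_\nu]$ and $J_\nu=[D_\mu,F_{\mu\nu}]=-g^2T^aj^a_\nu$, so that $\Pi=\langle\bar q\hat Jq\rangle$. Lorentz invariance, the Dirac equation and $[D_\alpha,[D_\alpha,\hat D]]=\hat J$ imply

$$
\begin{aligned}
\langle\bar q\gamma_\mu D_\alpha D_\beta D_\lambda q\rangle&=\frac\Pi{144}(\delta_{\mu\alpha}\delta_{\beta\lambda}-5\delta_{\mu\beta}\delta_{\alpha\lambda}+\delta_{\mu\lambda}\delta_{\alpha\beta}),\\
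\langle\bar q\gamma_{\mu\nu\kappa}D_\alpha D_\beta D_\lambda q\rangle&=-\frac\Pi{48}\,\delta^{\mu\nu\kappa}_{\alpha\beta\lambda}.
\end{aligned}\tag{10}
$$

Multi-index $\gamma$ matrices are antisymmetrized products, and the last $\delta$ is a determinant.

In the Fock–Schwinger gauge the hard propagator is $-\hat D(\Delta+\Delta_2b_1)$, where $\Delta_2=-(1/\epsilon+L)/16\pi^2$. The first heat-kernel coefficient is

$$
b_1=\tfrac12\gamma_{\mu\nu}F_{\mu\nu}+\tfrac14\gamma_{\mu\nu}\,x\!\cdot\!DF_{\mu\nu}-\tfrac16x\!\cdot\!J .
$$

One has $\hat\partial b_1=\hat J/3$ for any $d$. In the finite terms, the vacuum average replaces $D_\lambda F_{\mu\nu}$ by $(\delta_{\lambda\mu}J_\nu-\delta_{\lambda\nu}J_\mu)/3$. Hence

$$
\delta S=\frac{x_\lambda\gamma_{\lambda\mu\nu}F_{\mu\nu}}{16\pi^2x^2}+\frac1{48\pi^2}\Big[\Big(\frac1\epsilon+L-\frac13\Big)\hat J-\frac23\hat n\,n\!\cdot\!J\Big]. \tag{11}
$$

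The pole is absorbed by the penguin counterterm of the four-quark condensate. Contracting with (10), in units of $\Pi x^2\hat x/3456$, gives three terms:

- Three derivatives on the soft quark give $1$. This is the familiar $g^2\langle\bar qq\rangle^2$ term of the quark propagator.
- One derivative and the $F$ term give $\frac3{C_F}\sum_ic\,\Sigma$.
- The $J$ term gives $-\frac3{C_F}\sum_ic\,[(L-\frac13)N-\frac23]$.

Their sum is (6), since $\sum_ic_{ij}=-C_F$.

### ◊ Penguin diagrams

For gluon momentum $k$, the loop at the current is $-(1/\epsilon+\phi)\hat J/48\pi^2$, with $\phi=\frac53+\ln(\mu^2/k^2)$. After subtraction it replaces ${\cal O}$ by $\frac a3{\cal O}^a_\nu\,(\phi*j^a_\nu)$. The longitudinal part drops out because ${\cal O}^\dagger$ is a colour singlet.

In position space $\phi(z)=1/(\pi^2z^4)$ for $z\ne0$. Fourier transformation and (8) give

$$
\phi*S=(L+\tfrac23)S,\qquad\int d^4z\,\phi(z)S(z)\gamma_\nu S(x-z)=\tfrac23s^2(\gamma_\nu-3n_\nu\hat n).
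$$

These are III(a) and III(b). With a loop at each current, $\phi^2$ transforms into $2(L+\frac23)/(\pi^2x^4)$, and the diagram is

$$
-\frac a{72\pi^4}\,\langle{\cal O}^a_\mu(x)\bar{\cal O}^a_\nu(0)\rangle\,(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)\frac{L+2/3}{x^4}. \tag{12}
$$

For soft bilinears the expectation value is proportional to $\delta_{\mu\nu}$. This gives III(c) and completes the derivation.

## 4. Tests on the ordinary $\bar qq$ states and the nucleon

Kernels (5) and (6) do not depend on the number of spectator lines. They can therefore be tested on ordinary hadrons. In vacuum saturation $\Pi=\frac49g^2\langle\bar qq\rangle^2$, and $T$ and $\vec\sigma$ change sign when moved across a condensed pair.

**◊ Scalar current $\bar ud$.** The soft–soft kernels multiply $-\langle\bar uu\rangle\langle\bar dd\rangle/12$ by $-12aC_F(L-\frac12)$, and $K_j=12L+4$. With $L\to-16\pi^2/Q^4$ we obtain

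$$
\psi_6=-\frac{16\pi\alpha_s}{27Q^4}\big(\langle\bar uu\rangle^2+\langle\bar dd\rangle^2+9\langle\bar uu\rangle\langle\bar dd\rangle\big).
$$

This is the known term, quoted in Eq. (21) of Ref. [6].

**◊ Vector current.** Here $\eta=-1$ and $\Sigma$ acts as $\delta_{\mu\nu}-4n_\mu n_\nu$. Part I is proportional to $-6L\delta_{\mu\nu}+4n_\mu n_\nu$, and part II to $(6L-6)\delta_{\mu\nu}-4n_\mu n_\nu$. Each is conserved, which tests non-logarithmic terms.

**◊ Nucleon.** For the Ioffe current $(u_Rd_R)u_L-(L\leftrightarrow R)$, every pair has $c=-2/3$. The relative corrections to the PT, $\langle\bar qq\rangle$ and $\langle\bar qq\rangle^2$ terms are

$$
a(4L+\tfrac{16}3),\qquad 2a,\qquad\tfrac43a(L-1).
$$

All three logarithms agree with Refs. [10,11]. In the spectral function the first two constants become $59/12$ and $1/2$, in units of $\alpha_s/\pi$. The published values are $71/12$ and $3/2$. The common shift is a finite renormalization of the current, and the scheme-independent difference $53/12$ is reproduced. The third constant depends on the scheme of the four-quark operators and is not compared.

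## 5. The scalar spectral function

### ◊ Parametrization of the currents

Number the fields $(1,2,3,4)=(u,d,u^c,d^c)$. Other flavour contents with two distinct quarks and two distinct antiquarks follow in the $SU(3)$ limit. Let $n_a$ be the number of same-flavour $q\bar q$ pairs.

There are three pairings $p=12,13,14$. Complementary pairs have equal $c_p$ and $\Sigma_p$, with $\sum_pc_p=-C_F$ and $\sum_p\Sigma_p=-3$. In the diquark spin basis $(0,1)$ and colour basis $(\bar3,6)$, the singlet vectors are

$$
s_{12}=(1,0),\qquad s_{13,14}=\tfrac12(1,\pm\sqrt3),\qquad1_{13,14}=\tfrac1{\sqrt3}(1,\pm\sqrt2).
$$

Then $\Sigma_p=1-4|s_p\rangle\langle s_p|$ and $c_{12}={\rm diag}(-\frac23,\frac13)$. For $p=13,14$, $c_p=\frac16-\frac32|1_p\rangle\langle1_p|$.

A parity-even scalar current with LO correlator ${\cal N}s^4$ corresponds to a unit vector, taken real:

$$
W=\tfrac1{\sqrt2}\Big[\,|{++++}\rangle\,w_0+\sum_p|p\rangle\,s_p\otimes w_p\Big]+(+\leftrightarrow-). \tag{13}
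$$

In $|p\rangle$ the pair $p$ has handedness $+$ and its complement has $-$. The $w_p$ are colour vectors and $w_0$ is a spin-colour vector. We also define

$$
H=\Big\langle\sum_pc_p\Sigma_p\Big\rangle,\qquad E=\Big\langle\sum_p\tfrac12(1+\eta_p)c_p\Big\rangle,\qquad Y_p=\sum_{q\neq p}c_q\Sigma_q .
$$

From here on we saturate the condensates and multiply them by a factor $\rho$, as in Ref. [6]. With $\xi=-\langle\bar qq\rangle/12$, we write $G_6={\cal N}s^2\rho\,\xi^2(C_0+aC_1)$.

### ◊ Condensates joining the two currents

Each such condensate flips the handedness of one line. Flipping the pair $p$ connects $w_0$ with $w_p$, in which case $\Sigma_p=-3$. It also connects the other two components $w_q$ and $w_{q'}$, in which case $\Sigma_q=\Sigma_{q'}=-3$ and $\Sigma_p=3$. Equation (5) gives:

| Contribution | $w_0\leftrightarrow w_p$ | $w_q\leftrightarrow w_{q'}$ |
|---|---|---|
| Self-energies | $-2C_FL$ | $-2C_FL$ |
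| Hard–hard | $-c_p(8L+2)$ | $-c_p(2L+3)$ |
| Hard–soft | $4(C_F+c_p)(L-1)+2LY_p$ | $2(C_F+c_p)(5L-2)$ |
| Soft–soft, same line | $-C_F(8L-4)$ | $-C_F(8L-4)$ |
| Soft–soft, crossed | $c_p(4L-2)$ | $-2c_p(L-3)$ |
| **Sum** | $2L(Y_p-4)-8c_p$ | $c_p(6L-1)$ |

Part II adds $\frac4{27}\sum_j\langle K_j\rangle$.

### ◊ Annihilation terms

Let $e=(\sqrt2,-1)/\sqrt3$ and $s^\perp=(\sqrt3,-1)/2$ be the octet and spin-one vectors of the pair 13. Define

$$
{\cal A}=\langle s_{13}1_{13}|w_0\rangle-\langle1_{13}|w_{13}\rangle,\qquad{\cal V}=\tfrac1{\sqrt2}\langle e|w_{12}+w_{14}\rangle,
$$

$$
{\cal B}=\langle s_{13}1_{13}|Y_{13}|w_0\rangle=\sqrt{8/3}\,\langle s^\perp e|w_0\rangle .
$$

Here ${\cal A}/\sqrt2$ and ${\cal V}$ are the projections of $W$ on the normalized operators $\bar uu\,\bar dd/12$ and $(\bar u\gamma_\nu T^au)(\bar d\gamma_\nu T^ad)/\sqrt{128}$.

Condensing the pair 13 turns ${\cal O}$ into $\xi\sqrt{{\cal N}/2}\,{\cal A}\,\bar dd$. Its penguin gives ${\cal O}^a_\nu=-\sqrt{{\cal N}/32}\,{\cal V}\,\bar d\gamma_\nu T^ad$. Both hold up to a common sign. The relative sign can be read off the $\pi^+\pi^-$ current, which gives $-\xi\bar dd$ and $\bar d\gamma_\nu T^ad$.

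Each annihilating pair contributes as follows.

- The scalar correlator gives $6{\cal A}^2[1+aC_F(6L+2)]$.
- Hard–soft exchange adds $a(2L-1){\cal B}$ to ${\cal A}$.
- Between two condensed singlets only the term $c\Sigma/2$ of (5) survives. It gives $2a\langle s^\perp e|w_0\rangle^2=\frac34a{\cal B}^2$.
- III(a), with both condensates joining the currents, gives $-2a(L+\frac23){\cal VB}$.
- III(a) and III(b), with one pair condensed within ${\cal O}^\dagger$ and including the mirror terms, give $-\frac a4C_F[32(L+\frac23)-\frac{16}3]{\cal VA}$.
- III(c) gives $\frac23a(\frac56-L){\cal V}^2$.

The terms of order $a$ add up to

$$
\begin{aligned}
C_{\rm ann}={}&16(3L+1){\cal A}^2+(2L-1){\cal A}\big(12{\cal B}-\tfrac{16}3{\cal V}\big)\\
&+\tfrac34{\cal B}^2-2(L+\tfrac23){\cal VB}+\tfrac23(\tfrac56-L){\cal V}^2 .
\end{aligned}\tag{14}
$$

The terms containing ${\cal A}$ are tadpoles, which describe mixing with $\bar qq$ (cf. Ref. [16]). At $\rho=1$ they cancel exactly if the bilinear obtained by condensing a pair is subtracted from the current.

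### ◊ Final expression

Collecting these contributions, we obtain

$$
C_0=4\sum_p\langle s_pw_p|w_0\rangle+4\sum_{q<q'}\langle s_q|s_{q'}\rangle\langle w_q|w_{q'}\rangle+6n_a{\cal A}^2, \tag{15}
$$

$$
\begin{aligned}
C_1={}&4\sum_p\langle s_pw_p|\,2L(Y_p-4)-8c_p\,|w_0\rangle+4(6L-1)\sum_{q<q'}\langle s_q|s_{q'}\rangle\langle w_q|c_p|w_{q'}\rangle\\
&+\tfrac{16}{27}(3L-2)+\tfrac43(L+\tfrac23)H+n_aC_{\rm ann}.
\end{aligned}\tag{16}
$$

In the second sum of (16), $p$ is the pairing different from $q$ and $q'$.

The self-energies, the first row of (5), and (12) with hard bilinears give the PT correction in the same scheme:

$$
K_{\rm PT}=(4L-2)H+8-4E-\tfrac43n_a{\cal V}^2(L-\tfrac13).
$$

Two $F$ terms of (11) give the relative gluon-condensate correction $\pi\langle\alpha_sG^2\rangle x^4H/192$. By (2),

$$
\frac{{\rm Im}\,\psi}\pi=\frac{\cal N}{4608\pi^2}\bigg\{\frac{t^4\,[1+aK_{\rm PT}]_{L=\ell+131/30}}{2560\pi^4}+\frac{H\langle\alpha_sG^2\rangle t^2}{128\pi^3}+\rho\langle\bar qq\rangle^2\,t\,[C_0+aC_1]_{L=\ell+5/2}\bigg\}. \tag{17}
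$$

## 6. The molecule states: $\pi^+\pi^-$, $K^+K^-$, $K^+\pi^-$

For $(\bar d\,i\gamma_5u)(\bar u\,i\gamma_5d)$ and its partners, ${\cal N}=144$, $w_0=s_{14}1_{14}/\sqrt2$ and $w_{14}=1_{14}/\sqrt2$. Therefore

$$
H=4,\qquad E=-\tfrac43,\qquad({\cal A},{\cal B},{\cal V})=\tfrac{\sqrt2}{12}(1,8,4),
$$

$$
C_0=2+\frac{n_a}{12},\qquad C_1=\frac{640}{27}-\frac{80}9L+n_a\Big(\frac{46}{27}L-\frac{98}{81}\Big). \tag{18}
$$

Here $n_a=2$ for $\pi^+\pi^-$ and $K^+K^-$, and $n_a=1$ for $K^+\pi^-$.

Without the tadpoles, $C_0=2$ and the last bracket becomes $\frac{16}{81}-\frac{28}{27}L$. The LO part of (17) then coincides with the chiral limit of Eq. (44) of Ref. [6].

## 7. The four-quark states

### ◊ Scalar ⊕ Pseudoscalar

The current of Ref. [5] is

$$
{\cal O}^{S/P}=\epsilon_{abc}\epsilon_{dec}\big[(\bar u_a\gamma_5C\bar d_b^T)(u_d^TC\gamma_5d_e)+r(\bar u_aC\bar d_b^T)(u_d^TCd_e)\big].
$$

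Put $\alpha_\pm=(1\pm r)/\sqrt{2+2r^2}$. The chiral decomposition gives ${\cal N}=192(1+r^2)$, $w_0=\alpha_+s_{12}\otimes(1,0)$ and $w_{12}=\alpha_-(1,0)$. Hence

$$
H=2,\qquad E=-\tfrac23(2\alpha_+^2+\alpha_-^2),\qquad({\cal A},{\cal B},{\cal V})=\tfrac1{\sqrt3}\big(\tfrac12\alpha_+,\,2\alpha_+,\,\alpha_-\big),
$$

$$
C_0=4\alpha_+\alpha_-+6n_a{\cal A}^2,\qquad C_1=\alpha_+\alpha_-\Big(\frac{64}3-32L\Big)+\frac{40}9L+\frac{16}{27}+n_aC_{\rm ann}. \tag{19}
$$

### ◊ Vector ⊕ Axial-vector

The current is

$$
\begin{aligned}
{\cal O}^{V/A}=\tfrac1{\sqrt2}\big[&(\bar u_a\gamma_\mu\gamma_5C\bar d_b^T)(u_a^TC\gamma^\mu\gamma_5d_b-u_b^TC\gamma^\mu\gamma_5d_a)\\
&+r(\bar u_a\gamma_\mu C\bar d_b^T)(u_a^TC\gamma^\mu d_b+u_b^TC\gamma^\mu d_a)\big].
\end{aligned}
$$

With $z=1+2r^2$, we have ${\cal N}=384z$ and $w_{13,14}=(1,\pm\sqrt2r)/\sqrt{2z}$. Hence

$$
H=-3E=\frac{(1+r)(1+5r)}z,\qquad({\cal A},{\cal B},{\cal V})=\frac{(-1-2r,\;0,\;1+r)}{\sqrt{6z}},
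$$

$$
\begin{aligned}
C_0&=\frac{2r^2-1}z+6n_a{\cal A}^2,\\
C_1&=\frac{2(1+r^2)}{3z}(6L-1)+\frac{16}{27}(3L-2)+\frac43\Big(L+\frac23\Big)H+n_aC_{\rm ann}.
\end{aligned}\tag{20}
$$

At $r=1/\sqrt2$ this is the current of Refs. [4,8]. In their normalization, ${\cal N}=1024$, Eq. (17) reproduces their gluon term $(7+6\sqrt2)\langle\alpha_sG^2\rangle t^2/(2304\pi^5)$. The PT logarithm $(7-6\sqrt2)/4$ quoted in Ref. [8] equals our penguin-free coefficient $H$ at the opposite sign of $r$.

Apart from tadpoles, $C_0$ vanishes for $S/P$ at $r=1$ and for $V/A$ at $r=1/\sqrt2$. **In both cases $C_1$ has a nonzero logarithm.** Its coefficient is scheme independent, so no choice of scheme preserves the cancellation at NLO.

## 8. Masses and couplings

### ◊ Inputs

We take the $ud\bar u\bar d$ currents ($n_a=2$) and drop the tadpoles, as in the LO expressions of Ref. [6]. From the same reference we take

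$$
\rho\alpha_s\langle\bar qq\rangle^2=5.8\times10^{-4}\ {\rm GeV}^6,\qquad\langle\alpha_sG^2\rangle=0.0649\ {\rm GeV}^4,
$$

and the central molecule threshold $t_c=2.31$ GeV². We choose $\tau=1/\mu^2=1$ GeV⁻² and $\alpha_s/\pi=0.15$.

The moments are incomplete gamma functions and their derivatives. For $k=1,\dots,5$, in GeV units,

$$
\begin{aligned}
\int_0^{t_c}t^ke^{-t}dt&=0.6714,\ 0.8132,\ 1.2161,\ 2.0382,\ 3.6623,\\
\int_0^{t_c}t^ke^{-t}\ln t\,dt&=0.0164,\ 0.2607,\ 0.5710,\ 1.1338,\ 2.2411 .
\end{aligned}
$$

**Table 1.** Coefficients in Eq. (17). The last two columns multiply $\alpha_s/\pi$.

| Current | $C_0$ | $C_1/4$ | $K_{\rm PT}/4$ |
|---|---|---|---|
| $\pi^+\pi^-$ | 2 | $-0.83-2.74\ell$ | $18.20+3.85\ell$ |
| $S/P$, $r=0$ | 2 | $-5.31-3.28\ell$ | $10.29+1.89\ell$ |
| $S/P$, $r=1/\sqrt2$ | 2/3 | $0.61-0.34\ell$ | $11.02+1.99\ell$ |
| $S/P$, $r=1$ | 0 | $3.43+1.11\ell$ | $11.07+2.00\ell$ |
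| $V/A$, $r=1/\sqrt2$ | 0 | $6.52+2.40\ell$ | $17.61+3.71\ell$ |
| $V/A$, $r=1$ | 1/3 | $6.47+2.37\ell$ | $18.20+3.85\ell$ |

### ◊ Final results

**Table 2.** Values without → with the new term. Both include the NLO PT correction. The quantity $\delta$ is the ratio of the new term to the rest of ${\cal L}^c_0$.

| Current | $\delta$ | $M$ (GeV) | $f$ (MeV) | $R_{P/C}$ |
|---|---|---|---|---|
| $\pi^+\pi^-$ | −0.05 | 1.11 → **1.14** | 2.0 → **1.8** | 1.5 → 1.3 |
| $S/P$, $r=0$ | −0.38 | 1.11 → **1.17** | 2.3 → **1.6** | 1.6 → 1.1 |
| $S/P$, $r=1/\sqrt2$ | 0.13 | 1.12 → **1.12** | 1.7 → **1.7** | 1.2 → 1.2 |
| $S/P$, $r=1$ | 9.0 | 1.27 → **1.07** | 0.38 → **1.9** | 0.20 → 1.3 |
| $V/A$, $r=1/\sqrt2$ | 10.2 | 1.26 → **1.06** | 0.71 → **3.8** | 0.25 → 1.7 |
| $V/A$, $r=1$ | 2.2 | 1.14 → **1.07** | 2.4 → **5.2** | 0.78 → 1.7 |

### ◊ Dependence on the condensate

Consider the two currents with $C_0=0$. Imposing saturation at $\mu^2=0.5$ or $2$ GeV², at fixed $\rho\alpha_s\langle\bar qq\rangle^2$, changes the new term by about ±25%.

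With $\rho=1$ and $\langle\bar qq\rangle=-(250\ {\rm MeV})^3$, one still finds $\delta=1.8$ and $2.0$. The masses are then 1.13 and 1.12 GeV. The dominance of the new term therefore does not require a large $\rho$.

### ◊ Pole dominance

At $t_c=1.5$ GeV² and the same $\tau$, the six currents give $R_{P/C}=0.42$–$0.78$ and $M=0.90$–$0.98$ GeV. Both quantities increase with $t_c$ over the range of physical thresholds. Thus $R_{P/C}\ge1$ requires $M>0.89$ GeV for all six at this $\tau$.

## 9. Comments and Conclusion

Section 3 gives the complete $O(\alpha_s)$ four-quark condensate term for derivative-free light four-quark currents, without vacuum saturation. Equation (16) reduces it, under saturation, to a few colour and spin matrix elements for arbitrary mixing of the scalar currents.

∘ **Molecules.** The exchange and soft-gluon terms partly cancel. The $\pi^+\pi^-$ mass moves by about 30 MeV, within the threshold error of the value $1017(144)$ MeV of Ref. [6].

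∘ **Four-quark states.** For three of the five currents used in Refs. [5,6], the new term is the largest one in the sum rule at our reference point. It takes each of them from $R_{P/C}<1$ to $R_{P/C}>1$.

∘ **$\sigma/f_0(500)$.** The low masses of Refs. [4,8] come from the $V/A$ current at $r=1/\sqrt2$. With our inputs, even at $\rho=1$, the new term exceeds the PT and gluon terms together for all $t\le1.5$ GeV². This range contains the thresholds of Ref. [8], so those determinations need to be repeated with it.

∘ **Limits.** Table 2 is a comparison at one fixed $(\tau,t_c)$. We have not redone the stability analysis or the error budget of Refs. [5,6]. The numbers assume saturation in the scheme (4), an assumption known to depend on scale and scheme [17,18]. They omit quark masses, $\langle G^3\rangle$, $D\ge8$ terms, finite widths and a separate two-meson continuum [19]. The Wilson coefficients of Section 3 are independent of these phenomenological choices.
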